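\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theostar}{Theorem}
\newtheorem*{corostar}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\Qt}{Q^{\mathrm{tor}}}
\newcommand{\Qs}{Q^{\mathrm{sph}}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title{A Poisson obstruction for cluster variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

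\begin{abstract}
We obtain an obstruction, coming from Poisson geometry, for a function to be a polynomial in cluster variables. It yields a quiver with eight vertices which has a maximal green sequence and an invertible exchange matrix, but whose cluster algebra is not Noetherian and differs from its upper cluster algebra, whatever the coefficients. A second quiver has equal cluster and upper cluster algebras and is not locally acyclic. This disproves Mills' conjecture on reddening sequences: no two of its three conditions are equivalent. We also show that specializing a cluster variable to~$1$ need not send a cluster algebra into the cluster algebra of smaller rank.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The cluster characters of a generalized cluster category~$\cC$ generate a ring~$\cA_\cC$ lying between the cluster algebra~$\cA_Q$ and the upper cluster algebra~$\cU_Q$ of its quiver. Much is known about the two larger rings. Keller, Plamondon and Qin~\cite{KPQ} proved, using their refined multiplication formula, that~$\cA_\cC$ is compatible with the specialization of a cluster variable to~$1$. If~$Q$ has a reddening sequence and an exchange matrix of full rank, then~$\cU_Q$ has a theta basis~\cite{GHKK} and a basis of cluster characters~\cite{Qin}. To transfer such results to the cluster algebra itself, one needs the equality~$\cA_Q=\cU_Q$.

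Since 2014, this equality has been expected to go together with the existence of a maximal green sequence (see \cite{CLS,Mills18} and the survey~\cite{DK}). Some care is needed with coefficients. The equality depends on the ground ring~\cite{BMS}, and it fails for closed surfaces of positive genus when the coefficients are trivial~\cite{MW}. For surfaces with at least two punctures, it is restored by generic coefficients~\cite{Mills18}. The precise form of the expectation is a conjecture of Mills \cite[Conjecture~2]{Mills18}, which states that the following conditions on a quiver~$Q$ are equivalent.
\begin{enumerate}
 \item[(M1)] The quiver~$Q$ has a reddening sequence.
 \item[(M2)] Over some non-empty open set of values of the principal coefficients, the cluster algebra equals the upper cluster algebra.
 \item[(M3)] Over some such open set, the cluster algebra is locally acyclic.
\end{enumerate}
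Condition (M3) implies (M2) by~\cite{Muller14}. The conjecture holds for quivers of finite mutation type~\cite{Mills18} and for Banff quivers~\cite{Muller13,BM}.

The main result of this paper is a counterexample which no choice of coefficients can repair. Let~$\Qt$ be the quiver with vertices $a_0,a_1,b_0,b_1,c,d,e,f$ and arrows
\[
 a_0\rightrightarrows a_1,\quad b_0\rightrightarrows b_1,\quad e\to c,\quad f\to d,\quad
 a_1\to x\to a_0,\quad b_1\to x\to b_0\quad (x=c,d).
\]

\begin{theostar}[\ref{theo::torus}]
 The quiver~$Q=\Qt$ has a maximal green sequence and an invertible exchange matrix. For any field~$k$ of characteristic zero, the ring~$\cA_Q\otimes k$ is not Noetherian, and~$\cU_Q\otimes k$ is not integral over it, nor over the Poisson algebra that it generates.
\end{theostar}

This quiver has infinite mutation type, and we do not describe its cluster variables. Instead, we prove that under a suitable Poisson morphism from an upper cluster algebra to the ring of functions on a torus, every cluster variable is sent to zero or to a monomial (Theorem~\ref{theo::obstruction}). For~$\Qt$, we construct such a morphism whose image is invariant under the inversion of the torus. All cluster variables must then become constant.

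The last two conditions can also be separated. Let~$\Qs$ be the quiver with vertices $a_0,a_1,c_1,\ldots,c_4,e_1,\ldots,e_4$ and arrows
\[
 a_0\rightrightarrows a_1,\qquad a_1\to c_i\to a_0,\qquad e_i\to c_i\qquad (1\le i\le 4).
\]

\begin{theostar}[\ref{theo::sphere}]
 The quiver~$Q=\Qs$ has a maximal green sequence and an invertible exchange matrix, and~$\cA_Q=\cU_Q$. For any field~$k$ of characteristic zero, the ring~$\cA_Q\otimes k$ is not regular.
\end{theostar}

Both quivers are obtained by adding sources to the quiver of a closed surface. The sources take the place of the coefficients, so the special values of the coefficients can no longer be removed from the base. This gives the following.

\begin{corostar}[\ref{coro::Mills}]
 The quiver~$\Qt$ satisfies \textup{(M1)}, but neither \textup{(M2)} nor \textup{(M3)}. The quiver~$\Qs$ satisfies \textup{(M1)} and \textup{(M2)}, but not \textup{(M3)}.
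\end{corostar}

We do not decide here whether (M2) or (M3) implies (M1).

Finally, we return to the specialization problem of Assem, Dupont and Schiffler \cite[Section~6]{ADS}. Let~$Q'$ be obtained from~$Q$ by removing a vertex, and let~$\sigma$ send the corresponding variable to~$1$. By \cite[Corollary~4.3]{KPQ}, we have $\sigma(\cA_Q)=\cA_{Q'}$ if~$Q$ has a non-degenerate Jacobi-finite potential and~$\cA_{Q'}=\cU_{Q'}$. The equality fails in general.

\begin{corostar}[\ref{coro::specialization}]
 There are quivers~$Q$ such that~$\sigma(\cA_Q)$ is not contained in~$\cA_{Q'}\otimes\bQ$. One can arrange that~$Q$ has four vertices, or that~$Q'$ has a maximal green sequence.
\end{corostar}

Several of our tools are adapted from other settings. The regularity arguments follow the starfish lemma of~\cite{FP}. The coordinates of Lemma~\ref{lemm::double} and the leading term argument of Section~\ref{sect::sphere} are modelled on the abelianization of Coulomb branches~\cite{BFN,SS}. The local model of Section~\ref{sect::torus} is a multiplicative quiver variety in the sense of~\cite{CBS}, and we use it as in singular symplectic reduction~\cite{SL}.

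\section{The obstruction}

\subsection{Recollections on cluster algebras}

\subsubsection{Upper cluster algebras}
Quivers are finite, without loops or $2$-cycles. We use the same symbol for a vertex and for its initial cluster variable. Until Section~\ref{subs::coefficients}, all vertices are mutable and the algebras $\cA_Q\subset\cU_Q$ are defined over~$\bZ$. Let~$B$ be the exchange matrix of~$Q$. We call it \emph{invertible} if $\det B\neq0$.

We need two facts from \cite[Sections~1 and~4]{BFZ}. First, for any cluster $x_1,\ldots,x_n$ and any~$j$, the elements which are Laurent both in this cluster and in its mutation at~$j$ form the ring
\begin{equation}\label{eq::adjacent}
 \bZ[x_j,\,x_j',\,x_i^{\pm1}\ (i\neq j)].
\end{equation}
Second, if~$B$ is invertible, then an element which is Laurent in one cluster and in the~$n$ adjacent ones lies in~$\cU_Q$.

\subsubsection{The Poisson structure}
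Write $[x,y]=d\log x\wedge d\log y$. The form
\[
 \omega=\sum_{i\to j}[x_i,x_j],
\]
summed over the arrows, is invariant under mutation~\cite{GSV}. If~$B$ is invertible, it is symplectic. We then define the Hamiltonian field of~$g$ by $\iota_{X_g}\omega=dg$, and we put $\{g,g'\}=X_g(g')$. In every cluster, we have $\{x_i,x_j\}=\lambda_{ij}x_ix_j$ with $\lambda_{ij}\in(\det B)^{-1}\bZ$. In particular, $\cU_Q\otimes\bQ$ is a Poisson algebra.

\subsubsection{Green sequences}
Add to~$Q$ a frozen vertex~$i^*$ and an arrow $i\to i^*$ for each vertex~$i$. After any sequence of mutations, each mutable vertex is either \emph{green} (it receives no arrow from a frozen vertex) or \emph{red} (it sends no arrow to one)~\cite{DWZ}. A \emph{reddening sequence} makes all vertices red. It is a \emph{maximal green sequence} if it only mutates at green vertices.

\begin{lemma}\label{lemm::green}
 The quivers~$\Qt$ and~$\Qs$ have maximal green sequences. Their exchange matrices have determinants~$16$ and~$4$.
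\end{lemma}
\begin{proof}
 Removing~$e$ and~$f$ from~$\Qt$ leaves the quiver of a triangulation of the torus with two punctures: the arcs~$c$ and~$d$ are parallel loops which cut it into two annuli. Removing the~$e_i$ from~$\Qs$ leaves the quiver of a triangulation of the sphere with four punctures, made of an annulus and two self-folded triangles~\cite{FST}. Both have maximal green sequences, since the only quivers of finite mutation type without one are those of type~$X_7$ and those of once-punctured closed surfaces~\cite{Mills17}.

 Suppose that~$e$ is a source of a quiver and that the rest of the quiver has a maximal green sequence. Mutate at~$e$, which only reverses the arrows at~$e$, and then apply this sequence. Throughout, the only arrow at~$e^*$ is $e^*\to e$, so~$e$ stays red. The result is thus a maximal green sequence.

 Finally, deleting a vertex incident to a single arrow together with its neighbour does not change the determinant. This leaves two double arrows for~$\Qt$ and one for~$\Qs$.
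\end{proof}

\subsubsection{Double arrows}
We say that a double arrow $a_0\rightrightarrows a_1$ is \emph{balanced} if, for every other vertex~$x$, the arrows between~$x$ and $\{a_0,a_1\}$ consist of $n_x\ge0$ arrows $a_1\to x$ and~$n_x$ arrows $x\to a_0$. Put
\[
 P=\prod_x x^{n_x},\qquad \tau=\frac{a_0^2+a_1^2+P}{a_0a_1}.
\]
Mutating at~$a_0$ or~$a_1$ reproduces the same quiver. This gives cluster variables~$a_n$, for $n\in\bZ$, such that
\[
 a_{n-1}a_{n+1}=a_n^2+P,\qquad a_{n-1}+a_{n+1}=\tau a_n .
\]
The element~$\tau$ is Laurent in each pair $(a_n,a_{n+1})$ and polynomial in the other variables. Hence $\tau\in\cU_Q$ if~$B$ is invertible.

\begin{lemma}\label{lemm::double}
 Let $a_0\rightrightarrows a_1$ be a balanced double arrow.
 \begin{enumerate}
  \item Substitute $a_0=u+\bar u$, $a_1=su+s^{-1}\bar u$ and $P=(s-s^{-1})^2u\bar u$. Then
  \[
   a_n=s^nu+s^{-n}\bar u,\qquad \tau=s+s^{-1},\qquad 2[a_0,a_1]+[a_1/a_0,P]=[u/\bar u,s].
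  \]
  \item Let~$c$ be a vertex with $n_c=1$. Assume that the only other arrow at~$c$ is $e\to c$, where $n_e=0$, or that there is none, in which case put $e=1$. Then mutating at $c,a_1,a_0$ produces the cluster variables~$\gamma_0$, $\gamma_{-1}$ and~$c^*$, where
  \[
   \gamma_n=\frac{a_n+ea_{n+1}}{c},\qquad c^*=\frac{1+e\tau+e^2}{c}.
  \]
  The new quiver is the old one with $(\gamma_{-1},\gamma_0,c^*)$ in place of $(a_0,a_1,c)$ and with the arrow $e\to c$ reversed. Its balanced double arrow has the same~$\tau$ and produces the variables~$\gamma_n$.
 \end{enumerate}
\end{lemma}
\begin{proof}
 (1) The first two formulas are immediate. Put $y=a_1/a_0$. Then $P/a_0^2=(s-y)(y-s^{-1})$ and $u/\bar u=(y-s^{-1})/(s-y)$. The left-hand side of the third formula is $[y,P/a_0^2]$, and both sides are equal to
 \[
  \frac{(1-s^{-2})\,dy\wedge ds}{(s-y)(y-s^{-1})}.
 \]

 (2) The three exchange relations are
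 \[
  c\gamma_0=a_0+ea_1,\qquad a_1\gamma_{-1}=a_0\gamma_0+P/c,\qquad a_0c^*=\gamma_0+e\gamma_{-1},
 \]
 and the mutation rule gives the stated quiver. The~$\gamma_n$ satisfy the linear recurrence defined by~$\tau$. Moreover, $\gamma_{n-1}\gamma_{n+1}=\gamma_n^2+c^*P/c$ by~(1). This is the new exchange relation.
\end{proof}

\subsection{Poisson morphisms to tori}

Let~$\bT$ be a complex torus with coordinates $s_1,\ldots,s_m$, and with a Poisson bracket $\{s_i,s_j\}=\pi_{ij}s_is_j$ for an invertible complex matrix $(\pi_{ij})$.

\begin{theorem}\label{theo::obstruction}
 Let~$Q$ be a quiver with invertible exchange matrix, and let $\rho:\cU_Q\otimes\bC\to\bC[\bT]$ be a morphism of Poisson algebras. Assume that~$\bC[\bT]$ is integral over the image of~$\rho$. Then~$\rho$ sends each cluster variable to a scalar multiple of a Laurent monomial.
\end{theorem}
\begin{proof}
 Let~$z$ be a cluster variable such that $\bar z=\rho(z)$ is non-zero. The derivation $z^{-1}\{z,?\}$ is diagonalizable on the Laurent ring of a cluster containing~$z$, with eigenvalues in $(\det B)^{-1}\bZ$. The same is true on the stable subspace $(\cU_Q\otimes\bC)[z^{-1}]$. Let~$S$ be the image of this ring in $S'=\bC[\bT][\bar z^{-1}]$. The derivation $D=\bar z^{-1}\{\bar z,?\}$ of~$S'$ is then diagonalizable on~$S$, and~$S'$ is a finite $S$-module.

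 We claim that $Ds_i/s_i$ is a constant for each~$i$. If~$D$ vanishes on~$S$, then it vanishes on the algebraic extension~$S'$, and the claim holds. Otherwise, invert all non-zero eigenvectors of~$D$ in~$S$. Since the eigenvalues generate an infinite cyclic group, we obtain a ring $K[w^{\pm1}]$, where~$K$ is a field killed by~$D$ and $Dw=\kappa w$ for some non-zero rational number~$\kappa$. The corresponding localization of~$S'$ is normal and finite over $K[w^{\pm1}]$. It is thus the integral closure of $K[w^{\pm1}]$ in~$\bC(\bT)$, which is a function field in one variable over~$K$. In this field,
 \[
  \frac{Ds_i}{s_i}=\kappa\,\frac{d\log s_i}{d\log w}.
 \]
 The left-hand side lies in~$S'$, so it is regular at the places where~$w$ is a unit. At a place~$p$ where~$w$ has a zero or a pole, the right-hand side is regular, with value $\kappa\ord_p(s_i)/\ord_p(w)$. Subtracting one such value gives a function with a zero and no pole. This function vanishes, which proves the claim.

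 Since $(\pi_{ij})$ is invertible, the claim implies that $\bar z^{-1}s_j\,\partial\bar z/\partial s_j$ is a constant for each~$j$. Therefore~$\bar z$ has a single term.
\end{proof}

\section{The torus with two sources}\label{sect::torus}

In this section, $Q=\Qt$. Both double arrows are balanced, with $P=cd$. The other exchange relations of the initial seed are
\[
 cc'=a_0b_0+ea_1b_1,\quad dd'=a_0b_0+fa_1b_1,\quad ee'=1+c,\quad ff'=1+d.
\]

\begin{theorem}\label{theo::torus}
 The quiver~$Q=\Qt$ has a maximal green sequence and an invertible exchange matrix. For any field~$k$ of characteristic zero, the ring~$\cA_Q\otimes k$ is not Noetherian, and~$\cU_Q\otimes k$ is not integral over it, nor over the Poisson algebra that it generates.
\end{theorem}

We will construct a morphism~$\rho$ to which Theorem~\ref{theo::obstruction} applies, for a torus~$\bT$ with coordinates~$s$ and~$t$. The proof that~$\rho$ is Poisson is a separate step.

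\subsection{Construction of the morphism}

Let $\cO=\bQ[v_1,v_2,v_3,v_4,s^{\pm1},t^{\pm1}]$, and put $u=v_1v_4$ and $\bar u=v_2v_3$. Define a morphism~$\psi$ from the initial Laurent ring to the fraction field of~$\cO$ by
\begin{align*}
 a_0&\mapsto u+\bar u, & b_0&\mapsto -st^{-1}u-s^{-1}t\bar u, & c&\mapsto(s-s^{-1})v_1v_2, & e&\mapsto1,\\
 a_1&\mapsto su+s^{-1}\bar u, & b_1&\mapsto t^{-1}u+t\bar u, & d&\mapsto(s-s^{-1})v_3v_4, & f&\mapsto1.
\end{align*}

\begin{lemma}\label{lemm::psi}
 We have $\psi(\cU_Q)\subset\cO$. Let $\rho:\cU_Q\to\bQ[s^{\pm1},t^{\pm1}]$ be obtained from~$\psi$ by setting all~$v_i$ to zero. Then the image of~$\rho$ is fixed by $(s,t)\mapsto(s^{-1},t^{-1})$, and it contains $s+s^{-1}$ and $t+t^{-1}$.
\end{lemma}
\begin{proof}
 Lemma~\ref{lemm::double}(1) applies to the first double arrow. It also applies to the second, with $(-s^{-1}t\bar u,-st^{-1}u,-s)$ in place of $(u,\bar u,s)$. Thus all~$\psi(a_n)$ and~$\psi(b_n)$ lie in~$\cO$. So do~$\psi(e')$ and~$\psi(f')$. Since
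 \[
  \psi(a_0b_0+a_1b_1)=(s-s^{-1})(t-t^{-1})u\bar u,
 \]
 we also have
 \[
  \psi(c')=(t-t^{-1})v_3v_4,\qquad \psi(d')=(t-t^{-1})v_1v_2.
 \]
 The images of $a_0,a_1,b_0,b_1$ are pairwise non-associate irreducible elements of~$\cO$. A prime~$\fq$ of height one other than $(s\pm1)$ therefore contains the image of at most one initial variable, and~\eqref{eq::adjacent} shows that $\psi(\cU_Q)\subset\cO_\fq$. For $\fq=(s\pm1)$, use the cluster obtained by mutating at~$c$ and~$d$, all of whose variables are sent to units of~$\cO_\fq$. As~$\cO$ is normal, we get $\psi(\cU_Q)\subset\cO$.

 The substitution
 \[
  (v_1,v_2,v_3,v_4,s,t)\mapsto(v_2,-v_1,-v_4,v_3,s^{-1},t^{-1})
 \]
 fixes the images of all initial variables. This gives the invariance.

 The element $\tau\in\cU_Q$ of the first double arrow is sent to $s+s^{-1}$. After mutation at~$c$ and~$d$, the exchange polynomials at~$a_0$ and~$b_1$ are $efb_1^2+c'd'$ and $a_0^2+c'd'$. Hence
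 \[
  \tau'=\frac{a_0^2+efb_1^2+c'd'}{a_0b_1}
 \]
 is Laurent in this cluster and in all adjacent ones, so it lies in~$\cU_Q$. Substituting gives $\psi(\tau')=t+t^{-1}$.
\end{proof}

\subsection{Compatibility with the brackets}

\begin{lemma}\label{lemm::Poisson}
 The morphism~$\rho$ is Poisson for the bracket on~$\bT$ defined by the symplectic form~$2[t,s]$.
\end{lemma}
\begin{proof}
 We extend~$\psi$ to a local model on which~$\omega$ is explicit. Fix a point $(s_0,t_0)$ of~$\bT$ such that the four numbers $1$, $s_0^{-2}$, $t_0^2s_0^{-2}$, $t_0^2$ are distinct. Let~$N$ be a small polydisc in~$\bC^{10}$, with coordinates $v_1,\ldots,v_4,\alpha_1,\ldots,\alpha_4,s,t$, centred at $o=(0,0,s_0,t_0)$. We shrink it as needed. Let $N_0=\{v=\alpha=0\}$.

 \emph{Step 1: the model.} Put $m_i=1-v_i\alpha_i$ and $(\epsilon_1,\ldots,\epsilon_4)=(1,-1,1,-1)$. Using principal branches, define functions on~$N$ by
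 \[
  \mu=\sum_i\epsilon_i\log m_i,\quad e=\sqrt{m_1m_2},\quad f=\sqrt{m_3m_4},\quad h=\sqrt{m_1/m_2},\quad r=-sh.
 \]
 The hypersurface $Z=\{\mu=0\}$ is singular only along~$N_0$, so it is normal. On~$Z$, we have
 \begin{equation}\label{eq::m}
  m_1=eh,\qquad m_2=e/h,\qquad m_3=f/h,\qquad m_4=fh.
 \end{equation}
 Define $u,\bar u,a_0,a_1,c,d$ by the same formulas as for~$\psi$. Put
 \[
  \kappa=-\frac{s-s^{-1}}{r-r^{-1}},\qquad w=\kappa tr^{-1}\bar u,\qquad \bar w=\kappa t^{-1}ru,\qquad b_n=r^nw+r^{-n}\bar w.
 \]
 Then $(r-r^{-1})^2w\bar w=cd$, so Lemma~\ref{lemm::double}(1) applies to both double arrows. The functions $a_0,a_1,b_0,b_1,c,d,e,f$ define a map $\varphi:Z\to\bC^8$. On the subset $\{\alpha=0\}$ of~$Z$, we have $e=f=h=\kappa=1$, and we recover the formulas for~$\psi$.

 \emph{Step 2: regularity.} We have
 \begin{multline*}
  a_0b_0+ea_1b_1=\kappa\Big(t^{-1}r\,u^2(1-e/h)+tr^{-1}\bar u^2(1-eh)\\
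  +u\bar u\big(tr^{-1}+t^{-1}r+est+es^{-1}t^{-1}\big)\Big).
 \end{multline*}
 By~\eqref{eq::m}, we have $1-e/h=v_2\alpha_2$ and $1-eh=v_1\alpha_1$. Each term is thus divisible by~$v_1v_2$, and~$\varphi^*c'$ is holomorphic. So is~$\varphi^*d'$, because $1-f/h=v_3\alpha_3$ and $1-fh=v_4\alpha_4$. The other six neighbouring variables clearly pull back to holomorphic functions.

 The functions~$e$ and~$f$ do not vanish. By the choice of $(s_0,t_0)$, the functions $a_0,a_1,b_0,b_1$ are pairwise independent linear forms in $(u,\bar u)$ with non-zero coefficients. Hence, wherever two initial variables vanish, two of the~$v_i$ vanish. This is a condition of codimension two on~$Z$. By~\eqref{eq::adjacent} and normality, $\varphi^*g$ is holomorphic at~$o$ for every $g\in\cU_Q$. Its restriction to $\{\alpha=0\}$ is~$\psi(g)$, so its restriction to~$N_0$ is~$\rho(g)$.

 \emph{Step 3: the form.} By Lemma~\ref{lemm::double}(1) and~\eqref{eq::m},
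 \begin{align*}
  \varphi^*\omega&=[u/\bar u,s]+[w/\bar w,r]+[e,c]+[f,d]\\
  &=2[t,r]+\Big[\frac{v_2v_3}{v_1v_4},h\Big]+[e,v_1v_2]+[f,v_3v_4]+[ef,s-s^{-1}]\\
  &=2[t,r]-\sum_i[v_i,m_i]+[ef,s-s^{-1}].
 \end{align*}
 This is the restriction to~$Z$ of the closed holomorphic form
 \[
  \Omega=\sum_i\frac{dv_i\wedge d\alpha_i}{m_i}+2[t,r]+[ef,s-s^{-1}]
 \]
 on~$N$. At the points of~$N_0$, all~$dm_i$ vanish, so
 \begin{equation}\label{eq::block}
  \Omega=\sum_i dv_i\wedge d\alpha_i+2[t,s]\qquad\text{along }N_0.
 \end{equation}
 Thus~$\Omega$ is symplectic near~$o$. Its restriction to the smooth locus of~$Z$ has rank~$8$, so~$\varphi$ is a submersion at a general point of~$Z$.

 Let the circle act on~$N$ with weight~$\epsilon_i$ on~$v_i$ and weight~$-\epsilon_i$ on~$\alpha_i$. It preserves~$Z$ and leaves~$\varphi$ invariant. The vector field $\xi=\sum_i\epsilon_i(v_i\partial_{v_i}-\alpha_i\partial_{\alpha_i})$ kills $s$, $t$ and the~$m_i$, and therefore $\iota_\xi\Omega=-d\mu$.

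 \emph{Step 4: the brackets.} Let $g_1,g_2\in\cU_Q$. Extend~$\varphi^*g_j$ to a holomorphic function~$G_j$ on~$N$. By averaging, we may assume that~$G_j$ is invariant under the circle. Let~$X$ be the Hamiltonian field of~$G_1$ for~$\Omega$. Then
 \[
  X(\mu)=-\Omega(\xi,X)=\xi(G_1)=0,
 \]
 so~$X$ is tangent to~$Z$. At a general point of~$Z$, and for any vector~$\eta$ tangent to~$Z$, we have
 \[
  \omega(\varphi_*X,\varphi_*\eta)=\Omega(X,\eta)=dg_1(\varphi_*\eta).
 \]
 Hence $\varphi_*X=X_{g_1}$ at such a point, and $\varphi^*\{g_1,g_2\}=X(G_2)$ on all of~$Z$ by continuity.

 At a point of~$N_0$, the covectors~$dG_j$ are invariant under the circle, so they only involve~$ds$ and~$dt$. By~\eqref{eq::block}, the value of~$X(G_2)$ there is that of $\{\rho(g_1),\rho(g_2)\}$. The Laurent polynomials $\rho(\{g_1,g_2\})$ and $\{\rho(g_1),\rho(g_2)\}$ agree near $(s_0,t_0)$, so they are equal.
\end{proof}

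\begin{proof}[Proof of Theorem~\ref{theo::torus}]
 The first assertion is Lemma~\ref{lemm::green}. By Lemmas~\ref{lemm::psi} and~\ref{lemm::Poisson}, Theorem~\ref{theo::obstruction} applies to~$\rho\otimes\bC$. The image of each cluster variable is a multiple of a monomial and is fixed by inversion. It is therefore a constant, necessarily rational.

 It follows that~$\rho\otimes k$ sends the Poisson algebra generated by~$\cA_Q\otimes k$ to~$k$. Since $\rho(\tau)=s+s^{-1}$, the element~$\tau$ is not integral over this algebra.

 Let~$\fm$ be the kernel of $\rho:\cA_Q\otimes k\to k$. The image of~$\psi$ consists of even polynomials in the~$v_i$. Thus~$\psi(\fm)$ lies in $(v_1,\ldots,v_4)^2$ and~$\psi(\fm^2)$ lies in $(v_1,\ldots,v_4)^4$. The quadratic polynomials $\psi(a_n)=s^nu+s^{-n}\bar u$, for $n\in\bZ$, are linearly independent over~$k$. Hence $\fm/\fm^2$ is infinite-dimensional, and~$\fm$ is not finitely generated.
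\end{proof}

\begin{remark}
 The quotient of~$\bT$ by inversion is the $SL_2$-character variety of the torus without punctures. One may think of~$\rho$ as restriction to the locus where both punctures have been filled in.
\end{remark}

\section{The sphere with four sources}\label{sect::sphere}

In this section, $Q=\Qs$. The double arrow is balanced, with $P=c_1c_2c_3c_4$. The other exchange relations are $c_ic_i'=a_0+e_ia_1$ and $e_ie_i'=1+c_i$.

\begin{theorem}\label{theo::sphere}
 The quiver~$Q=\Qs$ has a maximal green sequence and an invertible exchange matrix, and~$\cA_Q=\cU_Q$. For any field~$k$ of characteristic zero, the ring~$\cA_Q\otimes k$ is not regular.
\end{theorem}

Embed the ambient field in $\bQ(u,s,c_1,\ldots,c_4,e_1,\ldots,e_4)$ as in Lemma~\ref{lemm::double}(1), with $\bar u=P(s-s^{-1})^{-2}u^{-1}$. Repeated use of Lemma~\ref{lemm::double}(2) shows that
\begin{align*}
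 c_i^*&=\frac{(1+e_is)(1+e_is^{-1})}{c_i},\\
 a_n^I&=s^nu\prod_{i\in I}\frac{1+e_is}{c_i}+s^{-n}\bar u\prod_{i\in I}\frac{1+e_is^{-1}}{c_i}
\end{align*}
are cluster variables, for $n\in\bZ$ and $I\subset\{1,\ldots,4\}$. For~$a_n^I$, and for~$c_i^*$ with $i\in I$, we only mutate at $a_0$, $a_1$ and the~$c_i$ with $i\in I$.

Fix $J\subset\{1,\ldots,4\}$, and let
\[
 R_J=\bZ[e_i^{\pm1}\ (i\in J),\ c_j^{\pm1}\ (j\notin J)].
\]
Let~$\cV_J$ be the ring of Laurent polynomials over~$R_J$ in $a_0$, $a_1$ and the~$c_i$, $i\in J$, which remain Laurent after any one mutation at these vertices.

\begin{lemma}\label{lemm::generators}
 The $R_J$-algebra~$\cV_J$ is generated by the~$c_i$ and~$c_i^*$ with $i\in J$ and by the~$a_n^I$ with $I\subset J$.
\end{lemma}
\begin{proof}
 These elements lie in~$\cV_J$ by the Laurent phenomenon. Let~$\cV'$ be the algebra that they generate. It contains~$\tau$: if $i\in J$, use $c_ic_i^*=1+e_i\tau+e_i^2$, and if~$J$ is empty, use $P\tau=a_{-1}a_2-a_0a_1$.

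 Let $g\in\cV_J$ be non-zero, and put $R=R_J[c_i^{\pm1}\ (i\in J)]$. The seed with mutable vertices~$a_0$ and~$a_1$ is acyclic and coprime, so $g\in R[a_{-1},a_0,a_1,a_2]$ by \cite[Theorem~1.18]{BFZ}. Using the linear recurrence and the relation $a_1^2=\tau a_0a_1-a_0^2-P$, we can write
 \[
  g=p_0+\sum_{l=1}^{N}\big(p_la_0^l+q_la_0^{l-1}a_1\big),\qquad p_l,q_l\in R[\tau],
 \]
 with~$N$ minimal. On the other hand, expand
 \[
  g=\sum_{l\in\bZ,\ m\in\bZ^J}g_{l,m}(s)\,u^lc^m,
 \]
 where the~$g_{l,m}$ are rational functions of~$s$ over the fraction field of~$R_J$. The highest power of~$u$ is~$u^N$. Its coefficient is $p_N+q_Ns$ if $N>0$, and~$p_0$ if $N=0$. In particular, $g_{N,m}\in R_J[s^{\pm1}]$.

 For $i\in J$, consider the two valuations given on such expansions by
 \[
  \min_{l,m}\big(\ord_{1+e_is}g_{l,m}+m_i\big)\quad\text{and}\quad
  \min_{l,m}\big(\ord_{1+e_is^{-1}}g_{l,m}+m_i+l\big).
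 \]
 They take the values $(0,1)$ and $(1,0)$, respectively, on $(u,\bar u)$. Both take the value~$1$ on~$c_i$ and the value~$0$ on the other initial variables. Both vanish on
 \[
  c_i'=c_i^{-1}\big((1+e_is)u+(1+e_is^{-1})\bar u\big).
 \]
 By~\eqref{eq::adjacent}, they are non-negative on~$g$. Writing $x_+=\max(x,0)$, we deduce that~$g_{N,m}$ is divisible in $R_J[s^{\pm1}]$ by
 \[
  \delta_m=\prod_{i\in J}(1+e_is)^{(-m_i)_+}(1+e_is^{-1})^{(-m_i-N)_+}.
 \]

 If $N=0$, then $g_{0,m}/\delta_m$ is invariant under $s\mapsto s^{-1}$, so it lies in~$R_J[\tau]$. As $\delta_mc^m$ is a monomial in the~$c_i$ and~$c_i^*$, we get $g\in\cV'$.

 If $N>0$, choose for each~$m$ subsets $I_1,\ldots,I_N$ of~$J$ such that each $i\in J$ belongs to exactly $\min(N,(-m_i)_+)$ of them. For any $n\in\bZ$, the element
 \[
  a_n^{I_1}a_0^{I_2}\cdots a_0^{I_N}\prod_{i\in J}c_i^{(m_i)_+}(c_i^*)^{(-m_i-N)_+}
 \]
 of~$\cV'$ has leading term $s^n\delta_m\,u^Nc^m$ with respect to~$u$. Subtracting an $R_J$-linear combination of such elements from~$g$ lowers~$N$. We conclude by induction.
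\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo::sphere}]
 The first two assertions are Lemma~\ref{lemm::green}. Put $x_J=\prod_{i\in J}e_i\prod_{j\notin J}c_j$. Since $e_ie_i'-c_i=1$, the~$x_J$ generate the unit ideal of~$\cA_Q$. To prove that $\cA_Q=\cU_Q$, it is thus enough to show that $\cU_Q\subset\cA_Q[x_J^{-1}]$ for every~$J$.

 Expand $g\in\cU_Q$ as a Laurent polynomial in the~$e_j$ with $j\notin J$. A mutation at $a_0$, $a_1$ or~$c_i$, $i\in J$, does not involve these variables and does not change their exchange relations. Applying~\eqref{eq::adjacent} in each of the corresponding seeds, we see that the coefficient of $\prod_je_j^{n_j}$ is the product of $\prod_j(1+c_j)^{(-n_j)_+}$ with an element of~$\cV_J$. Hence~$g$ is a polynomial in the~$e_j$ and~$e_j'$ over~$\cV_J$. By Lemma~\ref{lemm::generators}, we have $\cV_J\subset\cA_Q[x_J^{-1}]$, as required.

 It remains to find a singular point. With new indeterminates, substitute
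 \[
  s=1+\varepsilon\zeta,\qquad u=\varepsilon\beta,\qquad c_i=\varepsilon\gamma_i,\qquad e_i=-1+\varepsilon\mu_i,
 \]
 and consider the order of vanishing at $\varepsilon=0$. The element~$\bar u$ has order $4-2-1=1$. Consequently, all $c_i$, $c_i^*$ and~$a_n^I$ have order at least~$1$. By Lemma~\ref{lemm::generators} for $J=\{1,\ldots,4\}$, setting $\varepsilon=0$ defines a morphism $\cA_Q\otimes k\to k$. Let~$\fm$ be its kernel. The elements of~$\fm^2$ have order at least~$2$. The twelve elements $e_i+1$, $c_i$, $c_i^*$ of~$\fm$ have order~$1$, and their leading coefficients
 \[
  \mu_i,\qquad\gamma_i,\qquad(\mu_i^2-\zeta^2)/\gamma_i
 \]
 are linearly independent over~$k$. Therefore $\dim\fm/\fm^2\ge12$, while $\cA_Q\otimes k$ has dimension at most~$10$.
\end{proof}

\section{Applications}

\subsection{Arbitrary coefficients and Mills' conjecture}\label{subs::coefficients}

Add frozen vertices $y_1,\ldots,y_m$ to~$Q$ in any way, and let $R_0=\bZ[y_1^{\pm1},\ldots,y_m^{\pm1}]$. A \emph{ground ring} is a ring~$R$ between~$R_0$ and its fraction field. Write~$\cA_R$ and~$\cU_R$ for the resulting cluster algebra and upper cluster algebra over~$R$. The open sets in (M2) and (M3) correspond to ground rings which are localizations of~$R_0$.

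Following~\cite{Muller13}, the algebra~$\cA_R$ is \emph{locally acyclic} if its spectrum is covered by finitely many localizations at subsets of clusters, each of which is the cluster algebra obtained by freezing that subset and is acyclic. We will use two results of Muller. Locally acyclic cluster algebras equal their upper cluster algebras \cite[Theorem~2]{Muller14}. If their extended exchange matrix has full rank, they are regular over~$\bQ$ \cite[Theorem~7.7]{Muller13}.

\begin{corollary}\label{coro::coefficients}
 Choose any frozen vertices.
 \begin{enumerate}
  \item For~$\Qt$ and any ground ring~$R$, the ring~$\cA_R$ is not Noetherian, is not locally acyclic, and differs from~$\cU_R$.
  \item For~$\Qs$, we have $\cA_{R_0}=\cU_{R_0}$, but~$\cA_R$ is not locally acyclic for any ground ring~$R$.
 \end{enumerate}
\end{corollary}
\begin{proof}
 Let $\Delta=\det B$, let $R_1=\bZ[y_1^{\pm1/\Delta},\ldots,y_m^{\pm1/\Delta}]$, and let~$k$ be the fraction field of~$R_1$. Since $\Delta B^{-1}$ is integral, we can multiply the initial variables by monomials of~$R_1$ so that the ratio of the two terms of each initial exchange relation becomes the coefficient-free one. By the separation formula~\cite{FZ}, every cluster variable is then a unit of~$R_1$ times the corresponding coefficient-free cluster variable. The ring~$R_1$ is free over~$R_0$ and over~$\bZ$, so extension of scalars commutes with intersections. We obtain compatible identifications
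 \[
  \cA_{R_0}\otimes_{R_0}R_1=\cA_Q\otimes R_1,\qquad \cU_{R_0}\otimes_{R_0}R_1=\cU_Q\otimes R_1.
 \]
 In particular, $\cA_R\otimes_Rk=\cA_Q\otimes k$, and the same holds for every freezing.

 (1) The field~$k$ is finite over the fraction field of~$R$. If~$\cA_R$ were Noetherian, then so would be $\cA_Q\otimes k$. If~$\cA_R$ contained~$\cU_{R_0}$, then $\cA_Q\otimes k$ would contain~$\cU_Q$. Both contradict Theorem~\ref{theo::torus}. Since $\cA_R\neq\cU_R$, the algebra~$\cA_R$ is not locally acyclic.

 (2) The equality follows from Theorem~\ref{theo::sphere} and the faithful flatness of~$R_1$ over~$R_0$. If~$\cA_R$ were locally acyclic, then $\cA_Q\otimes k$ would be covered by scalar extensions of acyclic freezings of~$\cA_Q$. These have full rank, as~$B$ is invertible. They are thus smooth over~$\bQ$, and $\cA_Q\otimes k$ would be regular. This contradicts Theorem~\ref{theo::sphere}.
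\end{proof}

Taking principal coefficients and using Lemma~\ref{lemm::green}, we get the following.

\begin{corollary}\label{coro::Mills}
 The quiver~$\Qt$ satisfies \textup{(M1)}, but neither \textup{(M2)} nor \textup{(M3)}. The quiver~$\Qs$ satisfies \textup{(M1)} and \textup{(M2)}, but not \textup{(M3)}.
\end{corollary}

\subsection{Cluster characters}

A quiver with a reddening sequence has finite-dimensional Jacobian algebras for its non-degenerate potentials. If its exchange matrix also has full rank, then the generic cluster characters form a basis of its upper cluster algebra~\cite{Qin}. Theorem~\ref{theo::torus} shows that this basis need not lie in the cluster algebra.

\begin{corollary}
 Let~$\cC$ be the generalized cluster category of $Q=\Qt$ with a non-degenerate potential. Then~$\cC$ is $\operatorname{Hom}$-finite and $\cA_Q\subsetneq\cA_\cC=\cU_Q$.
\end{corollary}

\subsection{Specialization of cluster variables}

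Let~$Q'$ be a quiver with a balanced double arrow $a_0\rightrightarrows a_1$ and associated element~$\tau$. Let~$Q$ be obtained by adding a vertex~$x$ and arrows $a_1\to x\to a_0$, and let~$\sigma$ be the specialization of~$x$ to~$1$. By Lemma~\ref{lemm::double}(2) with $e=1$, the algebra~$\cA_Q$ has a cluster variable~$x^*$ such that
\begin{equation}\label{eq::special}
 \sigma(x^*)=\tau+2.
\end{equation}

\begin{corollary}\label{coro::specialization}
 There are quivers~$Q$ such that~$\sigma(\cA_Q)$ is not contained in~$\cA_{Q'}\otimes\bQ$. One can arrange that~$Q$ has four vertices, or that~$Q'$ has a maximal green sequence.
\end{corollary}
\begin{proof}
 By~\eqref{eq::special}, it suffices to choose~$Q'$ so that $\tau\notin\cA_{Q'}\otimes\bQ$.

 Take first the Markov quiver $a_0\rightrightarrows a_1\rightrightarrows c\rightrightarrows a_0$. All its cluster variables are homogeneous of degree~$1$, whereas $\tau=(a_0^2+a_1^2+c^2)/(a_0a_1)$ is non-constant of degree~$0$.

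 Next, take the quiver obtained from~$\Qt$ by removing~$e$ and~$f$. It has a maximal green sequence by the proof of Lemma~\ref{lemm::green}. Its cluster variables are obtained from cluster variables of~$\Qt$ by setting $e=f=1$. Since $\psi(e)=\psi(f)=1$, the proof of Theorem~\ref{theo::torus} shows that their images under~$\psi$ are constant modulo the~$v_i$. This is not the case for $\psi(\tau)=s+s^{-1}$.
\end{proof}

\end{document}
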